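# Quantum Coherence Required by the Additivity of a Nonadditive Entropy

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

The additivity condition of Tsallis, Gell-Mann, and Sato is imposed on density matrices of arbitrarily many subsystems. For two qubits, quantum correlations are known to shrink the region of additivity. It is shown here that in the many-body limit the classical region is empty and the quantum region is not. For every $0<q<1$, a consistent family of states is constructed whose $q$-entropy is exactly additive on all subsets. For $q=1-1/m$, a family with finite-dimensional sites is supplied by an $m$-layer Heisenberg ferromagnet. With $d$-level sites, entropy of linear order on all subsets is possible if and only if $(d-1)(1-q)\ge1$. A lower bound on the coherence required at finite size is also obtained.

Correlations can make a nonadditive entropy additive, and one may ask whether classical correlations suffice for this. The $q$-entropy of a density matrix is

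$$S_q(\rho)=\frac{\mathrm{Tr}\,\rho^q-1}{\delta},\qquad \delta=1-q .\tag{1}$$

It is bounded for $q>1$, so we take $0<q<1$. Tsallis, Gell-Mann, and Sato [1] (hereafter TGS) tuned the correlation $\kappa$ of two classical bits so that $S_q(A,B)=2S_q(A)$. Rajagopal and Rendell [2] added a coherence $z$,

$$\begin{aligned}\rho(A,B)={}&(p^2+\kappa)|11\rangle\langle11|+[(1-p)^2+\kappa]\,|00\rangle\langle00|\\&+[p(1-p)-\kappa]\,(|10\rangle\langle10|+|01\rangle\langle01|)+z|10\rangle\langle01|+z^*|01\rangle\langle10|,\end{aligned}\tag{2}$$

and found numerically that it shrinks the region where this condition can be met.

Less is known for many subsystems. TGS report strict additivity only up to a finite size. In the classical models of [1,3,4] whose marginals are consistent at all sizes, only $q=1$ was found to be extensive. Asymptotic extensivity with $q<1$ occurs for contiguous blocks of critical chains [5], and for $d$-level Dicke states at $q=1-2/(d-1)$ [6]. Castro-Alvaredo and Doyon [7] argued by replicas that non-integer growth exponents arise from fractal sets of ground states. For a fixed number of parties of unbounded dimension, any pattern of entropies can be approximated [8].

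Our aim is to treat the exact TGS condition at all sizes at once. Call a state of $N$ sites *$q$-additive* if there is a $\sigma>0$ such that

$$\mathrm{Tr}\,\rho_X^{\,q}=1+\sigma|X|\quad\text{for every nonempty set }X\text{ of sites}.\tag{3}$$

Then $S_q$ adds over any two disjoint sets, and $N=2$ is the problem of [2]. A *scale-invariant family* is a sequence of permutation-invariant states $\rho_n$ of $n$ sites with $\mathrm{Tr}_{n+1}\rho_{n+1}=\rho_n$. We write $Z_n=\mathrm{Tr}\rho_n^q$, so the family is $q$-additive when $Z_n=1+\sigma n$ for all $n$. A state is *classical* if it is diagonal in a product basis. For classical states, scale invariance is the Leibniz rule of TGS. We prove four statements.

**(I)** For $q=1-1/m$ with $m=2,3,\dots$, and $\sigma=1,2,\dots$, there is an explicit $q$-additive scale-invariant family with site dimension $d=(\sigma+1)^m$.

**(II)** For every $0<q<1$ and every $\sigma>0$, there is a $q$-additive scale-invariant family with sites of countably infinite dimension.

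**(III)** No classical scale-invariant family is $q$-additive, even on a countably infinite alphabet. At finite $N$ and $d$, a permutation-invariant $q$-additive state obeys the coherence bound of eq.(11) below.

**(IV)** Fix a finite $d$ and assume no symmetry. States of arbitrarily many $d$-level sites with

$$c\,|X|\le S_q(\rho_X)\le C\,|X|\quad\text{for all }X,\tag{4}$$

where $c,C>0$ do not depend on $N$, exist if and only if $(d-1)(1-q)\ge1$. They cannot be classical for large $N$. Whenever the inequality holds, there is a scale-invariant family for which $S_q(\rho_n)/n$ has a finite positive limit.

We begin with (I). Let $\Pi_n$ project $n$ spins of magnitude $\sigma/2$ onto their multiplet of maximal total spin, which has dimension $\sigma n+1$. Schur's lemma gives

$$\frac{\Pi_n}{\sigma n+1}=\int\frac{d\Omega}{4\pi}\,\big(|\Omega\rangle\langle\Omega|\big)^{\otimes n},$$

where $|\Omega\rangle$ is a spin coherent state. These matrices therefore form a scale-invariant family. Their flat spectrum is known from the ferromagnet [9]. Now place $m$ such spins on each site, in independent layers:

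$$\rho_n=\left(\frac{\Pi_n}{\sigma n+1}\right)^{\otimes m},\qquad Z_n=(\sigma n+1)^{m\delta}.\tag{5}$$

At $\delta=1/m$ this is eq.(3), which proves (I). For example, with two qubits per site, every set of $n$ sites has $S_{1/2}=2n$.

Eq.(5) exhausts the values of $(q,\sigma)$ available to families with flat spectra. In such a family the rank $(1+\sigma n)^{1/\delta}$ is an integer for every $n$. If $1/\delta$ were not an integer, the finite difference of order $\lceil1/\delta\rceil$ of this sequence would be a nonzero integer tending to zero, by the mean value theorem. Hence $1/\delta=m$. An integer-valued polynomial has rational coefficients, so $\sigma$ is rational. Since $(1+\sigma)^m$ is an integer, so is $\sigma$.

The remaining values, covered by (II), need unequal eigenvalues. We prove more generally that for any numbers $\Delta_n$ with $\inf_n\Delta_n>0$, some scale-invariant family has

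$$Z_n=1+\Delta_1+\dots+\Delta_n\quad\text{for all }n.\tag{6}$$

As in [8], we give small weights to sectors of large dimension. The new ingredient is a scale-invariant sector whose entropy is nearly a step function of $n$.

Fix integers $j\ge1$ and $L\ge2$, and put $D=L^2$ and $M=L^{2j-1}$. Independent uniformly distributed unit vectors in $\mathbb C^D$ satisfy

$$\mathbb E\,|\langle\psi|\psi'\rangle|^{2j}=\binom{D+j-1}{j}^{-1}\le j!\,D^{-j}.$$

Hence there are unit vectors $\psi_1,\dots,\psi_M$ with $\sum_{i\ne i'}|\langle\psi_i|\psi_{i'}\rangle|^{2j}\le Mj!/L$. Define

$$\tau^{(j)}_n=\frac1M\sum_{i=1}^M\big(|\psi_i\rangle\langle\psi_i|\big)^{\otimes n},\qquad h_j(n)=M^{-\delta}\,\mathrm{Tr}\,\big(\tau^{(j)}_n\big)^q .$$

The rank of $\tau_n^{(j)}$ is at most $M$, and for $n<j$ it is at most $D^n\le M/L$. For $n\ge j$ its purity is at most $(1+j!/L)/M$. Every state obeys $(\mathrm{Tr}\,\tau^2)^{-\delta}\le\mathrm{Tr}\,\tau^q\le(\mathrm{rank}\,\tau)^\delta$, because Rényi entropies decrease with their index. Thus

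$$h_j(n)\le L^{-\delta}\quad(n<j),\qquad (1+j!/L)^{-\delta}\le h_j(n)\le1\quad(n\ge j).\tag{7}$$

Set $e_j(n)=h_j(n)-\mathbf 1[n\ge j]$ for $n\ge1$, and $e_j(0)=0$. By eq.(7), $\epsilon_j=\sup_n|e_j(n)|$ tends to zero as $L\to\infty$. We may therefore choose $L=L_j$, with corresponding $D_j$ and $M_j$, so large that

$$\sum_{j\ge1}\Big[4\Delta_j\epsilon_j+\big(2\Delta_jM_j^{-\delta}\big)^{1/q}\Big]\le\min\big(1,\inf_n\Delta_n\big).\tag{8}$$

For $v$ in $\mathcal K=\prod_j[0,2\Delta_j]$, put $w_j=(v_jM_j^{-\delta})^{1/q}$ and $w_0=1-\sum_{j\ge1}w_j$, which is nonnegative by eq.(8). On the site space $\mathbb C|0\rangle\oplus\bigoplus_j\mathbb C^{D_j}$, consider the scale-invariant family

$$\rho_n=w_0\big(|0\rangle\langle0|\big)^{\otimes n}+\sum_{j\ge1}w_j\tau_n^{(j)} .$$

Its terms have orthogonal supports, so $Z_n=w_0^q+\sum_jv_jh_j(n)$. With $Z_0=1$, this reads

$$Z_n-Z_{n-1}=v_n+R_n(v),\qquad R_n(v)=\sum_jv_j\,[e_j(n)-e_j(n-1)]-\mathbf 1[n=1]\,(1-w_0^q).\tag{9}$$

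Since $1-w_0^q\le1-w_0$, eq.(8) gives $|R_n(v)|\le\Delta_n$. The map $v\mapsto(\Delta_n-R_n(v))_n$ thus sends $\mathcal K$ into itself. It is continuous in the product topology, because the series converge uniformly on $\mathcal K$. As $\mathcal K$ is compact and convex, the Schauder–Tychonoff theorem provides a fixed point. There $Z_n-Z_{n-1}=\Delta_n$ for all $n$, which is eq.(6). The choice $\Delta_n=\sigma$ proves (II).

We now show that the off-diagonal elements in these constructions are indispensable. The quantum de Finetti theorem [10] states that every scale-invariant family on a separable Hilbert space has the form $\rho_n=\int\omega^{\otimes n}d\mu(\omega)$, with $\mu$ a probability measure on one-site density matrices. Its classical version was applied to the Leibniz rule in [11]. Working in an eigenbasis $\{|e\rangle\}$ of $\rho_n$ and using the concavity of $x^q$ twice, we get

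$$Z_n\ge\int\sum_e\langle e|\omega^{\otimes n}|e\rangle^q\,d\mu\ge\int(\mathrm{Tr}\,\omega^q)^n\,d\mu .\tag{10}$$

A mixed $\omega$ has $\mathrm{Tr}\,\omega^q>1$. So $Z_n$ grows at least exponentially unless $\mu$ is carried by pure states, and in that case $\rho_n$ is supported on the symmetric subspace. If $\rho_n$ is also diagonal, each string of nonzero probability is a symmetric vector, hence a constant string. Then $Z_n=Z_1$ for all $n$. A classical family therefore has either constant or at least exponential $Z_n$, which proves the first part of (III).

For the second part, let $\rho_N$ be a permutation-invariant $q$-additive state of $N\ge2$ sites of dimension $d$. In any eigenbasis $\{|a\rangle\}$ of $\rho_1$, define

$$u=\sum_{a\ne b}\langle ab|\rho_2|ab\rangle,\qquad \zeta=\sum_{a\ne b}\langle ab|\rho_2|ba\rangle .$$

For eq.(2), $u=2[p(1-p)-\kappa]$ and $\zeta=2\,\mathrm{Re}\,z$. The bound is

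$$u\ge\zeta\ge u-\varepsilon_N\ge\big(\sigma d^{-2\delta}\big)^{1/q}-\varepsilon_N,\qquad \varepsilon_N=\frac{2(d-1)}{N-1}\Big[1+\frac{\log_2(1+\sigma N)}{\delta}\Big].\tag{11}$$

Deleting off-diagonal elements cannot lower $\mathrm{Tr}\rho_2^q$. The diagonal entries with $a=b$ contribute at most $Z_1$, and by concavity the others contribute at most $d^{2\delta}u^q$. Hence $\sigma=Z_2-Z_1\le d^{2\delta}u^q$, which is the last inequality. The swap operator $F$ has mean $\langle F\rangle=1-u+\zeta\le1$, which is the first. It remains to show that $1-\langle F\rangle\le\varepsilon_N$.

By Schur–Weyl duality [12], $\rho_N=\bigoplus_\lambda P_\lambda\,\omega_\lambda\otimes I/f_\lambda$. Here $\lambda$ runs over Young diagrams with $N$ boxes and at most $d$ rows, the $P_\lambda$ are probabilities, the $\omega_\lambda$ are states, and $f_\lambda$ counts standard tableaux. The diagram $\lambda$ contains $(\lambda_2,\lambda_2)$, whose tableaux are counted by a Catalan number. So $f_\lambda\ge2^{\lambda_2-1}$, and Jensen's inequality gives

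$$1+\sigma N=Z_N\ge\sum_\lambda P_\lambda f_\lambda^{\,\delta}\ge2^{\,\delta(\langle\lambda_2\rangle-1)}.\tag{12}$$

In sector $\lambda$, the sum of all transpositions equals the sum over boxes of column index minus row index. Let $r=N-\lambda_1\le(d-1)\lambda_2$. Read row by row, the $i$-th box below the first row contributes at least $-i$. The sum is therefore at least

$$\binom{N-r}{2}-\binom{r+1}{2}=\binom N2-Nr .$$

Averaging gives $1-\langle F\rangle\le2(d-1)\langle\lambda_2\rangle/(N-1)$, and eq.(12) completes the proof of eq.(11).

At fixed $d$, $q$ and $\sigma$, additivity thus drives the coherence to within $O(N^{-1}\log N)$ of its largest possible value. A classical state has $\zeta=0$, so it can be additive only while $\varepsilon_N\ge(\sigma d^{-2\delta})^{1/q}$. This is an explicit size limit for every permutation-invariant classical model.

We turn to the necessity part of (IV). Suppose eq.(4) holds for arbitrarily large $N$, and fix an integer $r$. For each $n\le r$, divide the $n$-site density matrices into finitely many cells of diameter below $1/r$. Colour each set of $n$ sites by the cell containing its marginal, with the sites taken in increasing order. For $N$ large, Ramsey's theorem gives $r$ sites whose $n$-element subsets all have the same colour, for each $n\le r$.

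Let $r\to\infty$ along a subsequence on which the marginals of the first $n$ selected sites converge, for every $n$. The limits $\rho_n$ obey eq.(4), and every $n$-site marginal of $\rho_{n'}$ equals $\rho_n$ for $n'\ge n$. Following [13], apply one informationally complete measurement to each site. The law of the outcomes is unchanged on passing to any increasing subsequence. By the theorem of Ryll-Nardzewski [14], such a law is invariant under permutations. The outcome statistics determine the $\rho_n$, which therefore form a scale-invariant family.

By eq.(10), this family lies in the symmetric subspace, so

$$Z_n\le\binom{n+d-1}{d-1}^{\delta}=O\big(n^{(d-1)\delta}\big).\tag{13}$$

The lower bound in eq.(4) now requires $(d-1)\delta\ge1$. If the original states are classical, local unitaries make them diagonal in a common basis. The limit is then classical and has constant $Z_n$, contradicting eq.(4).

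For sufficiency, let $m=\lceil1/\delta\rceil\le d-1$ and use only $m+1$ levels. If $m\delta=1$, the normalized projector on the symmetric subspace has $Z_n\sim n/(m!)^{1/m}$, as required. Otherwise $\gamma=1/m$ satisfies $\delta/2<\gamma<\delta$. As suggested by [7], we use a singular mixing measure, although ours is atomic in the populations.

Choose $\beta>1$ with $1-\beta q>2\gamma-\delta$, and define $\alpha>0$ by $(1-\beta q)/(\alpha+1)=2\gamma-\delta$. Let $\nu$ be the probability measure with weights $w_j=w_1j^{-\beta}$ at the points $y_j=\frac12+\frac14j^{-\alpha}$, $j\ge1$. Put

$$P_n(k)=\sum_jw_jB_{n,y_j}(k),\qquad B_{n,y}(k)=\binom nk y^k(1-y)^{n-k}.$$

Write $\|P\|=\sum_kP(k)^q$, which is monotone and subadditive on nonnegative sequences. We claim that

$$\|P_n\|\sim Kn^\gamma,\qquad 0<K<\infty.\tag{14}$$

Below, $C$ denotes constants independent of $n$ and of the cutoff $\eta$. Suppose $P$ is a mixture, of total weight $w$, of binomials whose means lie within $\ell\ge\sqrt n$ of a point $k_0$. Hoeffding's lemma gives $\sum_kP(k)e^{|k-k_0|/\ell}\le Cw$, and Hölder's inequality then gives

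$$\|P\|\le(Cw)^q\Big(\sum_ke^{-q|k-k_0|/(\delta\ell)}\Big)^{\delta}\le Cw^q\ell^{\delta}.\tag{15}$$

Let $T=n^{1/(2\alpha+2)}$, so that $n^\gamma=n^{\delta/2}T^{1-\beta q}$. Fix $0<\eta<1$ and split the atoms into three groups.

For $j<\eta T$, apply eq.(15) to each atom with $\ell=\sqrt n$. These atoms contribute at most $C\eta^{1-\beta q}n^\gamma$.

For $j>T/\eta$, apply eq.(15) to the whole group, with $w\le C(T/\eta)^{1-\beta}$ and $\ell=\eta^\alpha T\sqrt n$. For large $n$ it contributes at most $C\eta^{(\beta-1)q+\alpha\delta}n^\gamma$.

In the middle group put $t=j/T$. Uniformly as $n\to\infty$,

$$y_j\to\tfrac12,\qquad w_{j+1}/w_j\to1,\qquad \sqrt n\,(y_j-y_{j+1})-g(t)\to0,\qquad g(t)=\tfrac\alpha4t^{-\alpha-1}.$$

We use two standard consequences of Stirling's formula. First, $\sqrt n\,B_{n,y}(k)-\phi\big((k-ny)/\sqrt n\big)\to0$ uniformly in $k$ as $n\to\infty$ and $y\to\frac12$, where $\phi(x)=\sqrt{2/\pi}\,e^{-2x^2}$. Second, $B_{n,y}(k)\le Cn^{-1/2}e^{-(k-ny)^2/n}$ for $\frac12\le y\le\frac34$.

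Take $j$ at least $\sqrt T$ from both ends of the middle group, and $k$ in the interval $[ny_{j+1},ny_j)$. With $x=(k-ny_j)/\sqrt n$, dominated convergence shows that the middle part of $P_n(k)$ is

$$w_jn^{-1/2}\Big[\sum_{l\in\mathbb Z}\phi\big(x+lg(t)\big)+o(1)\Big],$$

uniformly in $j$ and $k$. The interval therefore contributes $w_j^qn^{\delta/2}[\Phi(t)+o(1)]$, where

$$\Phi(t)=\int_0^{g(t)}\Big[\sum_{l\in\mathbb Z}\phi\big(x+lg(t)\big)\Big]^qdx$$

is continuous and positive. By the Gaussian bound, all other $k$ together contribute $O(T^{1/2-\beta q}n^{\delta/2})=o(n^\gamma)$. The sum over $j$ is a Riemann sum, so the middle group gives $[K_\eta+o(1)]n^\gamma$, with

$$K_\eta=w_1^q\int_\eta^{1/\eta}t^{-\beta q}\Phi(t)\,dt>0 .$$

The lower and upper limits of $n^{-\gamma}\|P_n\|$ both lie between $K_\eta$ and $K_\eta+C\eta^{1-\beta q}+C\eta^{(\beta-1)q+\alpha\delta}$. Letting $\eta\to0$ proves eq.(14).

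Moreover, for fixed $\epsilon>0$, the terms with $|k/n-\frac12|>\epsilon$ contribute only $O(n^{\delta/2})=o(n^\gamma)$. Indeed, finitely many atoms have $y_j>\frac12+\frac\epsilon2$, and each is bounded by eq.(15). The remaining atoms give these $k$ exponentially small probability.

Now mix the states $(|\psi\rangle\langle\psi|)^{\otimes n}$, where $\psi=\sum_{a=0}^r\sqrt{x_a}\,e^{i\theta_a}|a\rangle$ and the phases are independent and uniform. The populations are defined recursively, starting from $x_0=1$ at $r=0$. Draw $x_r$ from $\nu$, and multiply an independent sample of the previous populations by $1-x_r$. The mixture is diagonal in the Dicke basis, with averaged multinomial probabilities as eigenvalues. Conditioning on the occupation of level $r$ gives

$$Z_n^{[r]}=\sum_kP_n(k)^q\,Z^{[r-1]}_{n-k},\qquad Z_n^{[0]}=1.\tag{16}$$

By eq.(14) and the concentration near $k=n/2$, the relation $Z_n^{[r-1]}\sim An^{(r-1)\gamma}$ implies $Z_n^{[r]}\sim AK2^{-(r-1)\gamma}n^{r\gamma}$. At $r=m$ the exponent is one, so $S_q(\rho_n)/n$ has a finite positive limit. Every $\rho_n$ is mixed, so eq.(4) follows. This completes (IV).

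The states of eq.(5) have a direct meaning in the language of spins. Consider

$$H=-\sum_{l=1}^m\sum_{i<i'}J_{ii'}\,\mathbf s_{il}\cdot\mathbf s_{i'l},\tag{17}$$

with couplings $J_{ii'}\ge0$ whose nonzero values form a connected graph on $N$ sites. Its ground space consists of the states of maximal total spin in each layer, so $\rho_N$ is its zero-temperature Gibbs state. The TGS condition thus holds exactly in a short-range magnet, on any lattice and for subsets of any shape.

For spin $\frac12$, two sites of one layer are in the state of eq.(2) with $p=\frac12$, $\kappa=\frac1{12}$ and $z=\frac16$. This is the largest $z$ that these populations allow. The diagonal of $\Pi_n/(n+1)$ is the Leibniz triangle $[(n+1)\binom nk]^{-1}$, for which TGS found extensivity only at $q=1$. It is the transverse spin correlations that make the layered state additive.

The same states also give an exactly additive *entanglement* entropy. Take two sets $A$ and $B$ of $N$ sites, with layer spins $\mathbf S_{Al}$ and $\mathbf S_{Bl}$, and the Lieb–Mattis Hamiltonian [15] $H'=\sum_l\mathbf S_{Al}\cdot\mathbf S_{Bl}$. In each layer,

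$$2\,\mathbf S_A\cdot\mathbf S_B=(\mathbf S_A+\mathbf S_B)^2-\mathbf S_A^2-\mathbf S_B^2 .$$

The unique ground state is therefore the singlet of the two maximal multiplets in each layer, and its marginal on $A$ is $\rho_N$. Every subset $X$ of $A$ has entanglement entropy $S_{1-1/m}=m\sigma|X|$, with no finite-size correction.

In conclusion, the coherence that restricts TGS additivity for two qubits is what makes it possible for arbitrarily many subsystems. Entanglement among the sites is not needed, since scale-invariant families are separable. Exact additivity is attainable for every $0<q<1$, and linear growth with $d$-level sites is attainable precisely when $q\le1-1/(d-1)$. Two questions are not settled here. One is whether exact additivity can be achieved with finite $d$ when $1/(1-q)$ is not an integer. The other is the least $d$ permitting it at $q=1-1/m$, which (I) and (IV) place between $m+1$ and $2^m$.

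[1] C. Tsallis, M. Gell-Mann, and Y. Sato, Proc. Natl. Acad. Sci. USA **102**, 15377 (2005); we refer to the version arXiv:cond-mat/0502274.

[2] A. K. Rajagopal and R. W. Rendell, Phys. Rev. A **72**, 022322 (2005).

[3] J. A. Marsh, M. A. Fuentes, L. G. Moyano, and C. Tsallis, arXiv:cond-mat/0604007.

[4] A. Rodríguez, V. Schwämmle, and C. Tsallis, arXiv:0804.1488.

[5] F. Caruso and C. Tsallis, Phys. Rev. E **78**, 021102 (2008).

[6] J. A. Carrasco, F. Finkel, A. González-López, M. A. Rodríguez, and P. Tempesta, arXiv:1511.09346.

[7] O. A. Castro-Alvaredo and B. Doyon, Phys. Rev. Lett. **108**, 120401 (2012).

[8] N. Linden, M. Mosonyi, and A. Winter, arXiv:1212.0248.

[9] V. Popkov and M. Salerno, Phys. Rev. A **71**, 012301 (2005); W. Ding, N. E. Bonesteel, and K. Yang, arXiv:0803.0013.

[10] E. Størmer, J. Funct. Anal. **3**, 48 (1969); R. L. Hudson and G. R. Moody, Z. Wahrsch. Verw. Gebiete **33**, 343 (1976).

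[11] R. Hanel, S. Thurner, and C. Tsallis, arXiv:0908.4438.

[12] W. Fulton and J. Harris, *Representation Theory: A First Course* (Springer, 1991), Lectures 4 and 6.

[13] C. M. Caves, C. A. Fuchs, and R. Schack, J. Math. Phys. **43**, 4537 (2002).

[14] C. Ryll-Nardzewski, Colloq. Math. **4**, 149 (1957).

[15] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).
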